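# The Exact Flavor Range of Unpolarized Dihadron Fragmentation Functions in Quark-Jet Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which values the 49 unpolarized dihadron fragmentation functions (uDiFFs) of pions and kaons can take in an isospin-symmetric quark-jet cascade. This class contains the nonlocal chiral-quark model (NLChQM) and the NJL-jet model. At every $(z_1,z_2)$ and every scale of leading-order QCD evolution, the uDiFFs lie in an explicit 32-dimensional polyhedral cone. The models fill the cone if and only if $\alpha_s(Q_0^2)/\alpha_s(Q^2)<e^{27/16}$. Locally, like-sign pion pairs can exceed unlike-sign pairs, and disfavored kaon channels can exceed favored ones, by at most a factor of two. After integration with any non-decreasing weight, neither excess is possible. Vector mesons do not enlarge the range of the channels without a $\pi^0$.

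## I. Introduction

The unpolarized single-hadron fragmentation function (uSiFF) $D_q^h(z,Q^2)$ is the number density of hadrons $h$ carrying a fraction $z$ of the light-cone momentum of a quark $q$. Its two-hadron counterpart, the uDiFF $D_q^{h_1h_2}(z_1,z_2,Q^2)$, carries the correlations generated in hadronization [1]. Its evolution is known at leading order (LO) [2,3] and next-to-leading order (NLO) [4], but the initial condition must be fitted [5] or modeled.

Many models use the cascade of Field and Feynman [6]. It has been combined with the NJL model [7], extended to vector mesons and transverse momentum [8], and supplied with empirical input [9]. Yang, Jiang, Li, Kao and Nam [10] computed the $\pi^+\pi^-$, $\pi^+K^-$ and $K^+K^-$ uDiFFs in the NLChQM and the NJL-jet model, and evolved them at LO. Their main finding was that the two models differ substantially. Calculations with particular inputs cannot tell how large such differences can be, or which features all cascades share.

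In this article we answer these questions for the ratios between flavor channels. We treat all pion and kaon pairs, arbitrary elementary fragmentation functions and arbitrary $(z_1,z_2)$. Theorem 1 gives the allowed range and the scale up to which it is exact. Theorem 2 orders the favored and disfavored channels of Ref. [10] at every scale. Theorem 3 includes vector mesons, which Ref. [10] left for future work.

Several ingredients are old. The expansion in emission rank is from Ref. [6], and the Green's-function form of the evolution is from Ref. [2]. Isospin flow along emission chains was studied in Ref. [11]. The factor $-1/3$ per pion is the same transfer eigenvalue as in the valence-bond spin chain [12]. Inclusive bounds from isospin alone go back to Ref. [13]. The excess of unlike-sign pairs is a familiar expectation, studied for leading hadrons in Ref. [14]. To our knowledge, the cone, its behavior under evolution and the weighted inequalities are new.

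Section II defines the models, and Sec. III constructs the cone. Section IV treats QCD evolution and Sec. V vector mesons. We summarize in Sec. VI. The Appendix proves the statements on sharpness.

## II. Unpolarized Single-Hadron Fragmentation Functions

Write $K=(K^+,K^0)$ and $\bar K=(\bar K^0,K^-)$. With degenerate isospin multiplets, the nonzero elementary functions are

$$
\hat d_u^{\pi^+}=\hat d_d^{\pi^-}=\tfrac23 f_\pi,\quad
\hat d_{u,d}^{\pi^0}=\tfrac13 f_\pi,\quad
\hat d_u^{K^+}=\hat d_d^{K^0}=f_K,\quad
\hat d_s^{K^-}=\hat d_s^{\bar K^0}=\tfrac12 f_{\bar K}. \tag{1}
$$

A *cascade* is any choice of bounded, non-negative $f_\pi,f_K,f_{\bar K}$ on $[0,1]$ with $\int(f_\pi+f_K)=\int f_{\bar K}=1$. The NLChQM and the NJL-jet model of Ref. [10] are two such choices. Antiquarks follow by charge conjugation. As in Ref. [10], the gluon functions vanish at the model scale $Q_0^2$.

Give a pion the label $a=I_3\in\{1,0,-1\}$ and a kaon the label $a=2I_3=\pm1$. Set $n_\pi=3$ and $n_K=n_{\bar K}=2$. Let $\sigma=+1$ for $u$, $\sigma=-1$ for $d$, and $\sigma=0$ for $s$ and $g$. Once the type of an emission is fixed, Eq. (1) gives three rules:

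- A light quark emits a $\pi$ or a $K$ with label $a$ with probability $(1+\sigma a)/n_h$.
- After a pion the quark has label $\sigma-2a$. After a $K$ it is an $s$ quark.
- An $s$ quark emits either $\bar K$ with probability $1/2$ and becomes a light quark with label $-a$.

An unobserved pion multiplies the mean of $\sigma$ by $-1/3$, since $\sum_a(\sigma-2a)(1+\sigma a)/3=-\sigma/3$. A segment of unobserved emissions therefore has the *transfer factor* $(-1/3)^n$ if it consists of $n\ge0$ pions. The factor is zero if the segment starts at or passes through an $s$ quark. All transfer factors lie in

$$
I=[-\tfrac13,1],\qquad I\cdot I=I .
$$

Define $\psi(x)=\max(x,-3x)$, so that $x\in cI$ is equivalent to $\psi(x)\le c$. Summing over the segments that precede the observed hadron gives

$$
D_q^h=c^h+\sigma a\,v^h,\qquad \psi(v^h)\le c^h,\qquad v^{\bar K}=0. \tag{2}
$$

## III. Unpolarized Dihadron Fragmentation Functions

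At the model scale the uDiFFs obey [6,10]

$$
D_q^{h_1h_2}(z_1,z_2)=\hat d_q^{h_1}(z_1)\frac{D_{q_1}^{h_2}\big(\frac{z_2}{1-z_1}\big)}{1-z_1}+(1\leftrightarrow2)
+\sum_Q\int_{z_1+z_2}^1\frac{d\eta}{\eta^2}\,\hat d_q^Q(\eta)\,D_Q^{h_1h_2}\Big(\frac{z_1}{\eta},\frac{z_2}{\eta}\Big). \tag{3}
$$

Here $q_1$ is the quark left after $h_1$, and $\hat d_q^Q(\eta)=\hat d_q^{q\bar Q}(1-\eta)$.

Iterating Eq. (3) gives a sum over *words*. A word is a sequence of emission types: an unobserved prefix, the earlier observed hadron, an unobserved middle, and the later observed hadron. Its kinematic weight is non-negative and independent of the isospin labels. Put $z_0=\min(z_1,z_2)$. A word with $n$ emissions has weight at most $(\sup f/z_0)^n/(n-2)!$, because the remaining momentum exceeds $z_0$ before each step and the unobserved momenta range over a simplex. The sum thus converges.

Let $\lambda$ and $\mu$ be the transfer factors of the prefix and the middle. Let $a$ and $b$ label the earlier and the later hadron. Their joint probability is $T/(n_{h_1}n_{h_2})$, with

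$$
T=1-\mu ab+\lambda\sigma\,[\,a+\mu b(1-2a^2)\,]. \tag{4}
$$

For an earlier pion, Eq. (4) is the value of

$$
\sum_{\sigma'=\pm1}\frac{1+\lambda\sigma\sigma'}{2}\,(1+\sigma'a)\,[1+\mu(\sigma'-2a)b].
$$

For an earlier $K$ one has $\mu=0$ and $T=1+\lambda\sigma a$. For an earlier $\bar K$ one has $\lambda=0$ and $T=1-\mu ab$. A later $\bar K$ forces $\mu=0$.

Summing over words and over both orders of emission, we obtain

$$
D^{h_1h_2}=c-y\,a_1a_2+\sigma\big[v_1a_1+v_2a_2+w_1a_2(1-2a_1^2)+w_2a_1(1-2a_2^2)\big]. \tag{5}
$$

Each sector has its own coefficient functions, and only the following can be nonzero.

| Sector | Coefficients |
|---|---|
| $\pi\pi$ | $c,y,v_1,v_2,w_1,w_2$ |
| $\pi K$ | $c,y,v_1,v_2,w_1$ |
| $\pi\bar K$, $K\bar K$ | $c,y,v_1$ |
| $KK$ | $c,v_1,v_2$ |
| $\bar K\bar K$ | $c$ |

The three reversed sectors follow from $1\leftrightarrow2$. This leaves 32 coefficients for 49 channels.

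The coefficients have closed Mellin forms, which are a flavor-resolved version of the solution in Ref. [6]. Put

$$
F_h(N,M)=\int_0^1\zeta^{N-1}(1-\zeta)^{M-1}f_h(\zeta)\,d\zeta,\qquad g_h(N)=F_h(1,N).
$$

In the basis (light, strange), the sums over segments without and with the transfer factor are

$$
G=\frac{1}{1-g_\pi-g_Kg_{\bar K}}\begin{pmatrix}1&g_K\\ g_{\bar K}&1-g_\pi\end{pmatrix},\qquad
G'=\frac{1}{1+g_\pi/3}\begin{pmatrix}1&0\\0&0\end{pmatrix}.
$$

The words with $h_1$ earlier contribute to $\int z_1^{N_1-1}z_2^{N_2-1}c\,dz_1dz_2$ the amount

$$
\frac{1}{n_{h_1}n_{h_2}}\,G_{q,\mathrm{in}(h_1)}(N_1+N_2-1)\,F_{h_1}(N_1,N_2)\,G_{\mathrm{out}(h_1),\mathrm{in}(h_2)}(N_2)\,F_{h_2}(N_2,1). \tag{6}
$$

Here "in" and "out" denote the quark class before and after an emission. Replacing the first $G$, the second $G$, or both by $G'$ gives the contributions to $v_1$, $y$ and $w_1$, respectively.

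Define $\mathcal C$ as the set of arrays (5), at $\sigma=1$, that follow the table and satisfy in every sector

$$
\boxed{\;c-\beta y\;\ge\;\psi(v_1-\beta w_1)+\psi(v_2-\beta w_2)\qquad\text{for }\beta=1\text{ and }\beta=-3.\;} \tag{7}
$$

Let $\mathcal C_0\subset\mathcal C$ be the part with $v_i=w_i=0$, where Eq. (7) reads $\psi(y)\le c$. It is invariant under charge conjugation. A *corner* is an array (4) in which each transfer factor that is not forced to vanish equals $1$ or $-1/3$.

**Lemma.** *Every word lies in $\mathcal C$, and $\mathcal C$ is the set of non-negative combinations of corners.*

*Proof.* For $\alpha,\beta\in\{1,-3\}$ and $\lambda,\mu\in I$ we have $(1-\alpha\lambda)(1-\beta\mu)\ge0$. Sum this over the words with $h_i$ earlier, and maximize over $\alpha$. The result is

$$
c^{(i)}-\beta y^{(i)}\ge\psi(v_i-\beta w_i), \tag{8}
$$

where $c=c^{(1)}+c^{(2)}$ and $y=y^{(1)}+y^{(2)}$. Adding $i=1,2$ gives Eq. (7).

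Conversely, Eq. (7) can always be split into Eq. (8). In the $\pi\pi$ sector, $c-y$ and $c+3y$ are independent and can be split separately. In every other sector one order, say $i=2$, has $\mu=0$, and we take $c^{(2)}=\psi(v_2)$ and $y^{(2)}=0$.

Each of the four functions $(1-\alpha\lambda)(1-\beta\mu)$ is positive at one corner and vanishes at the other three. Hence Eq. (8) states that the four corner weights are non-negative. If a transfer factor is forced to vanish, the same argument applies with two corners or one. ∎

For two charged pions, Eq. (4) factorizes as $(1+\lambda\sigma a)(1-\mu ab)$. The vector $(D_u^{++},D_u^{+-},D_u^{-+},D_u^{--})$ is therefore generated by $(0,1,0,0)$, $(2,1,0,0)$, $(2,1,2,4)$ and their images under exchange of the middle entries. The remaining corner, $(0,1,2,0)$, is a combination of these. The range of this vector is exactly

$$
0\le D_u^{--}\le\min\big(2D_u^{++},\,4D_u^{+-},\,4D_u^{-+}\big),\qquad
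D_u^{++}+D_u^{--}\le2\big(D_u^{+-}+D_u^{-+}\big). \tag{9}
$$

To see this, note that the three pairs of generators have total weights

$$
A=D_u^{+-}+D_u^{-+}-\tfrac12(D_u^{++}+D_u^{--}),\qquad B=\tfrac14(2D_u^{++}-D_u^{--}),\qquad C=\tfrac14D_u^{--}.
$$

Redistributing weight within the pairs moves $D_u^{+-}$ over $[C,\,A+B+2C]$. These conditions, with $A,B,C\ge0$, are Eq. (9).

The last bound in Eq. (9) does not follow from isospin. An isospin-averaged $I=2$ pair has probabilities $1/5$ for $\pi^+\pi^+$ and $1/30$ for $\pi^+\pi^-$, a ratio of six.

For the kaon channels of Ref. [10], Eq. (4) and $(1-\lambda)/(1+\lambda)\le2$ give

$$
D_d^{\pi^+K^-}\le2D_u^{\pi^+K^-},\qquad D_d^{K^+K^-}\le2D_u^{K^+K^-}, \tag{10}
$$

with equality at the corner $\lambda=-1/3$.

## IV. QCD Evolution of Dihadron Fragmentation Functions

We use three massless flavors and the variables

$$
t=\int_{Q_0^2}^{Q^2}\frac{\alpha_s}{2\pi}\,d\ln Q'^2,\qquad
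\nu=2C_Ft=\frac{16}{27}\ln\frac{\alpha_s(Q_0^2)}{\alpha_s(Q^2)} .
$$

The LO equations [2,3] are solved by

$$
D_i(t)=\sum_jE_{ij}(t)\otimes D_j(0)+\int_0^tdt'\sum_jE_{ij}(t-t')\otimes S_j(t'), \tag{11}
$$

$$
S_j=\sum_{k,l}\int_{z_1}^{1-z_2}\frac{d\eta}{\eta(1-\eta)}\,\hat P_{j\to kl}(\eta)\,
D_k^{h_1}\Big(\frac{z_1}{\eta}\Big)D_l^{h_2}\Big(\frac{z_2}{1-\eta}\Big). \tag{12}
$$

Here $(E\otimes D)(z_1,z_2)=\int dx\,x^{-2}E(x)D(z_1/x,z_2/x)$, and the $\hat P\ge0$ are the real-emission kernels.

The DGLAP Green's functions $E_{ij}$ are non-negative and have finite mass on $[z_0,1]$. Between quarks and antiquarks, $E_{ij}=\delta_{ij}E_{\rm NS}+E_{\rm sea}$ with both terms non-negative. The function $E_{\rm sea}$ and the quark–gluon entries do not depend on flavor.

**Theorem 1.** *Let $z_1,z_2>0$ and $z_1+z_2<1$.*

*(a) For every cascade and every $t\ge0$, $D_u\in\mathcal C$ and $D_s,D_g\in\mathcal C_0$. The array $D_d$ has the coefficients of $D_u$ with $\sigma=-1$.*

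*(b) If $\nu<1$, then for almost every $(z_1,z_2)$ each element of $\mathcal C$ is a limit of positive multiples of $D_u(z_1,z_2,t)$ for suitable cascades. The same holds for $\mathcal C_0$ and $D_s$. At $t=0$ each element is attained exactly.*

*(c) If $\nu\ge1$, the cone is not filled. There is an $\epsilon>0$, depending only on $z_1,z_2,t$, such that every cascade obeys $D_d^{K^+K^-}\le(2-\epsilon)D_u^{K^+K^-}$.*

Thus, for $\nu<1$, no constraint on the ratios of the $u$-quark uDiFFs at a generic point can be added to Eqs. (5) and (7). The critical ratio of couplings is $e^{27/16}\approx5.4$. For a one-loop coupling with $\Lambda=0.2$ GeV, all scales considered in Ref. [10] lie below it.

*Proof of (a).* At $t=0$ this is the Lemma, with $\lambda=0$ for an initial $s$ quark. Evolution convolves $v^h$ with $E_{\rm NS}$. It does the same to $c^h$ and adds non-negative terms to it. So Eq. (2) holds at every $t$, and $D_g^h$ is non-negative and independent of $a$.

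For $q\to qg$, the integrand of Eq. (12) is a non-negative multiple of $c^{h_i}+\sigma a_iv^{h_i}$. Hence $S_u\in\mathcal C$, while $S_u+S_d$, $S_s$ and their charge conjugates lie in $\mathcal C_0$.

The splittings $g\to gg$ and $g\to s\bar s$ contribute only to $c$. The light quarks contribute

$$
\sum_{\sigma=\pm1}\big(c^{h_1}+\sigma a_1v^{h_1}\big)\big(c^{\bar h_2}-\sigma a_2v^{\bar h_2}\big)
=2\big(c^{h_1}c^{\bar h_2}-v^{h_1}v^{\bar h_2}a_1a_2\big), \tag{13}
$$

and a similar term with $1\leftrightarrow2$. This lies in $\mathcal C_0$ because $I\cdot I=I$. The correlation vanishes for $KK$ and $\bar K\bar K$ because $v^{\bar K}=0$.

In Eq. (11) for $i=u$, the kernel $E_{\rm NS}$ acts on elements of $\mathcal C$. All other kernels act on gluon terms or flavor sums, which lie in $\mathcal C_0$. For $i=s,g$, every term lies in $\mathcal C_0$. Convexity completes the proof. ∎

Parts (b) and (c) are proved in the Appendix.

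The inversions allowed by Eqs. (9) and (10) are local. Call $\chi(z_1,z_2)$ a *monotone weight* if it is bounded, non-negative, non-decreasing in each argument, and zero near both axes. Lower cuts on $z_1$ and $z_2$ are examples. Write $F\succeq0$ if $\int\chi F\,dz_1dz_2\ge0$ for every such $\chi$, and likewise in one variable.

**Theorem 2.** *For every cascade, every $t\ge0$ and every parton $i$,*

$$
D_u^{\pi^+K^-}\succeq D_d^{\pi^+K^-},\qquad
D_u^{K^+K^-}\succeq D_d^{K^+K^-},\qquad
D_u^{\pi^+\pi^-}+D_d^{\pi^+\pi^-}\succeq2D_s^{\pi^+\pi^-},
$$

$$
D_i^{+-}+D_i^{-+}\succeq D_i^{++}+D_i^{--}.
$$

*Proof.* Let $L$ insert one pion into a given segment. It multiplies the later momenta by $1-\zeta\le1$, with total weight $\int f_\pi\le1$. For a density $A\ge0$, the numbers $\int\chi L^nA$ are therefore non-increasing in $n$. It follows that

$$
\sum_n(-\tfrac13)^nL^nA\succeq0. \tag{14}
$$

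At $t=0$, the functions $v^h$, $v_i$ and $y^{(i)}$ all have this form. Convolution with $E\ge0$ preserves $\succeq0$, since $\chi(xz_1,xz_2)$ is again a monotone weight.

The first two differences equal $2v_1$. This function evolves with $E_{\rm NS}$, and its source is a product of $v^{h_1}\succeq0$ and $D_g^{h_2}\ge0$. At fixed $\eta$ and fixed argument of $D_g^{h_2}$, the weight is monotone in the argument of $v^{h_1}$. The source is therefore $\succeq0$.

The third difference is $\succeq0$ at $t=0$. Indeed, the pion distributions of an $s$ quark are the $u,d$ averages with all momenta reduced by one $\bar K$ emission. The same is true of the uSiFFs. This difference also evolves with $E_{\rm NS}$, so the previous argument applies.

The last difference is $4y$, whose only source is the product $v^\pi v^\pi$ in Eq. (13). By Eq. (14), its weighted integral has the form $\sum_{n,k}(-1/3)^{n+k}W_{nk}$, with $W_{nk}\ge0$ non-increasing in both indices. The sum over $k$ lies between $\frac23W_{n0}$ and $W_{n0}$. Since $\sum_{n\ \rm odd}3^{-n}=3/8$, the total is at least $(\frac23-\frac38)W_{00}\ge0$. ∎

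## V. Vector Mesons

We now let a light quark also emit $\rho$, $K^*$ and $\omega$, and let an $s$ quark emit $\bar K^*$ and $\phi$. Their elementary functions are arbitrary, subject to isospin symmetry and the overall normalization. We include the isospin-conserving decays $\rho\to\pi\pi$, $K^*\to K\pi$, $\bar K^*\to\bar K\pi$, $\omega,\phi\to\pi^+\pi^-\pi^0$ and $\phi\to K\bar K$, as in Ref. [8]. Define

$$
\mathcal T=D^{++}+D^{+-}+D^{-+}+D^{--}-2\big(D^{+0}+D^{-0}+D^{0+}+D^{0-}\big)+4D^{00}.
$$

**Theorem 3.** *With vector mesons, Theorem 1(a,b) holds for the 36 channels without a $\pi^0$, with the cones projected onto these channels. The last inequality of Theorem 2 also holds. Moreover,*

$$
\mathcal T=-D_{\rm res}, \tag{15}
$$

*where $D_{\rm res}$ counts the pion pairs of all charges that come from one and the same resonance.*

*Proof.* Transfer factors remain in $I$, since an unobserved $\rho$ acts like a pion and an isoscalar leaves $\sigma$ unchanged.

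Suppose first that the two hadrons have different parents. Given the quark label $\sigma'$ before the later emission, the later label has distribution proportional to $1+\kappa\sigma'b$. The Clebsch–Gordan coefficients give:

- $\kappa=1$ for a direct $\pi$ or $K$, and for a pion from $K^*$;
- $\kappa=1/2$ for a pion from $\rho$;
- $\kappa=-1/3$ for a kaon from $K^*$;
- $\kappa=0$ otherwise.

This preserves Eq. (2) and replaces $\mu$ by $\kappa\mu\in I$, which we again call $\mu$. An earlier direct hadron then gives Eq. (4). An earlier decay product gives the following arrays, with $\kappa'=1$ for a pion and $\kappa'=-1/3$ for a kaon.

| Earlier hadron | $T$ |
|---|---|
| $\pi^\pm$ from $\rho$ | $\frac12(1-\mu ab)+\frac12(1+\lambda\sigma a)$ |
| from $K^*$ | $1+\kappa'\lambda\sigma a$ |
| from $\bar K^*$ | $1-\kappa'\mu ab$ |
| from $\omega$ | $1+\lambda\mu\sigma b$ |
| from $\phi$ | $1$ |

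Suppose next that the hadrons have the same parent. A $K^*$ gives Eq. (4) with an earlier pion and $\mu=1$. Every other decay gives a multiple of $1-a_1a_2$ on the channels without a $\pi^0$.

All these arrays lie in the projected cone, so the proof of Theorem 1(a) applies. Part (b) holds because the pseudoscalar cascades are special cases.

For pions $\kappa,\kappa'\ge0$, and same-parent pairs have $y\ge0$. The last step of Theorem 2 then goes through if $L$ inserts one isovector meson together with any number of $\omega$ mesons before it. The total weight of this block is at most one.

Finally, $\mathcal T$ contracts the pion labels with $(3a_1^2-2)(3a_2^2-2)$. The weight $3b^2-2$ annihilates every affine function of $b$. It therefore removes all pairs with different parents. By Eq. (2), it also removes the source (12).

For a $\rho^\pm$ pair the contraction is $-2$, and for a $\rho^0$ pair it is $1$. These occur with probabilities $2/3$ and $1/3$. The ordered pairs from $\pi^+\pi^-\pi^0$ occur in the same proportions. The average is $-1$ in both cases, which proves Eq. (15). ∎

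Equation (15) isolates the resonance pairs without combinatorial background. Its proof needs only that the inhomogeneous term be bilinear in the uSiFFs. It therefore holds at NLO [4] and at any higher order with this structure. To each such order, $\mathcal T$ obeys the ordinary homogeneous DGLAP equation, and it vanishes in the models of Ref. [10].

## VI. Summary and Outlook

We have extended the comparison of two models in Ref. [10] to a description of all isospin-symmetric cascades. Their 49 pion and kaon uDiFFs obey 17 linear relations and the inequalities (7) at every scale. For $2C_Ft<1$ these constraints are complete. Monotone weights enforce the favored ordering, and the range of the channels without a $\pi^0$ is stable against vector mesons. A violation of Eq. (9) cannot be repaired by changing the elementary functions or the model scale.

The results constrain ratios and supply no new numerical curves. The inequalities are proved at LO, and interference between different emission orders is neglected, as in Refs. [6–10]. We have not determined the smaller range that applies for $2C_Ft\ge1$, or the range of the $\pi^0$ channels with vector mesons.

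## Appendix

We write $A\asymp B$ when $A/B$ lies between two positive constants.

### 1. The nonsinglet Green's function

For bounded $t>0$ and $z_0\le x<1$ we show that, uniformly,

$$
E_{\rm NS}(x,t)\asymp t\,(1-x)^{2C_Ft-1}. \tag{A1}
$$

Since $P_{qq}=C_F[(1+x^2)/(1-x)]_+$, the variable $Y=-\ln x$ is a sum of independent jumps with intensity $t\varrho$, where

$$
\varrho(Y)=C_F\,e^{-Y}\frac{1+e^{-2Y}}{1-e^{-Y}}\ \ge\ \varrho_0(Y)=2C_F\frac{e^{-2Y}}{Y}.
$$

The inequality follows from $1+e^{-2Y}\ge2e^{-Y}$ and $1-e^{-Y}\le Y$. The intensity $t\varrho_0$ generates the gamma density $\gamma(Y)=2^\nu Y^{\nu-1}e^{-2Y}/\Gamma(\nu)$.

The difference $\varrho-\varrho_0$ is bounded and integrable. Expanding in the number of its jumps places the density of $Y$ between $e^{-Ct}\gamma(Y)$ and $\gamma(Y)+Ct\int_0^Y\gamma$. As $1/\Gamma(\nu)\asymp t$, Eq. (A1) follows.

The function $E_{\rm sea}$ is bounded on $[z_0,1]$, because it is a convolution of finite measures with the bounded $g\to q\bar q$ kernel.

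### 2. Proof of Theorem 1(b)

Take $z_1,z_2$ algebraically independent over the rationals, which excludes only a null set. Fix the initial quark, $u$ or $s$. Call a word *short* if its prefix and its middle each contain at most one emission. For an initial $u$ the short words include all corners. For an initial $s$ they generate $\mathcal C_0$.

*Construction.* Give each unobserved emission of each short word its own momentum fraction, measured relative to the initial quark. Choose these numbers small, and algebraically independent together with $z_1,z_2$.

A short word is then a path $1=P_0>P_1>\dots>P_n$ of remaining momenta. An edge $e$ of the path carries momentum $X_e=P_e^{\rm in}-P_e^{\rm out}$. Add two one-edge paths, of types $\pi$ and $\bar K$, with further independent momenta. Different paths meet only at $1$, $1-z_1$, $1-z_2$ and the endpoint $1-z_1-z_2$. The edges that do not end a path therefore form a tree.

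For each edge and each type $h$ emitted on it, put into $f_h$ a triangular peak of half-width $\delta$ centered at $\zeta_e=X_e/P_e^{\rm in}$. Give the peaks on non-final edges small fixed weights. The two extra peaks absorb the normalization.

*No accidental contributions.* At $\delta=0$, a sequence of peaks $e_1,e_2,\dots$ gives its $k$th hadron the momentum

$$
\frac{X_{e_k}}{P^{\rm in}_{e_k}}\prod_{j<k}\frac{P^{\rm out}_{e_j}}{P^{\rm in}_{e_j}} .
$$

If this equals $z_1$ or $z_2$, the equality is an identity of rational functions. The $X$'s and the nonconstant $P$'s are distinct irreducible polynomials. By unique factorization, $X_{e_k}$ is the observed momentum and the product equals $P_{e_k}^{\rm in}$.

A final edge cannot occur in the product, because its $P^{\rm out}$ cannot cancel. In a tree, the product then forces $e_1,\dots,e_{k-1}$ to be the path from the root to $e_k$, up to order.

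Apply this to both observed hadrons. Since the prefix and the middle have at most one element each, the sequence is one of the constructed paths. A shared first edge can carry both $\pi$ and $K$, but the next emission fixes which is allowed.

Thus only the short words produce the point $(z_1,z_2)$. Each of them ends in a peak used by no other short word. This includes the words without unobserved emissions, since for a given order they end in different types.

*Estimates.* Only finitely many peak sequences reach momenta above $z_0$. Each gives a density $O(\delta^{-2})$ supported within $O(\delta)$ of its center. The map from the two observed emission fractions to $(z_1,z_2)$ is locally invertible. So, per unit weight of the final peak, the density is $\asymp\delta^{-2}$ in a smaller neighborhood of radius proportional to $\delta$.

At $t=0$ and small $\delta$, only the short words contribute at $(z_1,z_2)$. The weights of their final peaks set their contributions independently. The Lemma then gives every element of the cone.

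For $t>0$ there are three kinds of terms:

- By Eq. (A1), $E_{\rm NS}$ acting on a short word gives $\asymp\delta^{\nu-2}$ times the weight of its final peak.
- All other homogeneous terms are $O(\delta^{-1})$. They integrate a bounded kernel over an $x$ interval of length $O(\delta)$.
- The inhomogeneous term is $O(\delta^{-1})$. On $[z_0,1]$, each uSiFF has supremum $O(\delta^{-1})$ and integral $O(1)$, and the kernel in Eq. (12) is bounded.

For $\nu<1$ the first kind dominates. Choose bounded, $\delta$-dependent final weights that put these terms in any prescribed proportions. Then a constant multiple of $\delta^{2-\nu}D$ converges to the prescribed element of the cone. ∎

### 3. Proof of Theorem 1(c)

In Eq. (11), select the terms in which the initial quark line evolves only with $E_{\rm NS}$ and then emits exactly $n$ pions followed by the observed $K$. Let $W_n$ be their total weight, and let $U\ge0$ be the $\sigma$-independent remainder. Then

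$$
D_{u,d}^{K^+K^-}=U+\sum_{n\ge0}\big[1\pm(-\tfrac13)^n\big]W_n .
$$

We claim that $W_1\le RW_0$ for $\nu\ge1$, with $R$ independent of the cascade.

In the homogeneous term, the extra pion replaces $E_{\rm NS}(x)$ by

$$
\int_x^1\frac{d\eta}{\eta}\,f_\pi(1-\eta)\,E_{\rm NS}(x/\eta).
$$

By Eq. (A1) and $\nu\ge1$, this is at most a constant times $E_{\rm NS}(x)$.

In the inhomogeneous term, the quark keeps a fraction $x$ before the splitting, $\eta$ at the splitting, and $x'$ after it. Change variables from $(x,\eta)$ to

$$
\xi_1=\frac{z_1}{x\eta x'},\qquad \xi_2=\frac{z_2}{x(1-\eta)} .
$$

These are the arguments of the model-scale kaon density and of $D_g^{K^-}$. The Jacobian and the splitting kernel are $\asymp1$.

Put $\Delta=1-z_1/\xi_1-z_2/\xi_2$ and $s=(z_1/\xi_1)(1/x'-1)$. Then $s\asymp1-x'$ and $1-x=\Delta-s$. With $\nu'=2C_Ft'$, Eq. (A1) shows that the $x'$ integral vanishes for $\Delta\le0$ and is otherwise

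$$
\asymp t'(t-t')\int_0^\Delta s^{\nu'-1}(\Delta-s)^{\nu-\nu'-1}\,ds\ \asymp\ \Delta^{\nu-1},
$$

uniformly in $t'$. The extra pion has total weight at most one and lowers $\xi_1$, hence $\Delta$. Since $\nu\ge1$, this proves the claim.

Finally, $1+3(-1/3)^n\ge8/9$ for all $n\ne1$, and it vanishes for $n=1$. In the $K^+K^-$ channel we therefore have

$$
2D_u-D_d\ \ge\ \frac89\Big(U+\sum_{n\ne1}W_n\Big)\ \ge\ \frac{4\,(D_u+D_d)}{9(1+R)} .
$$

This gives Theorem 1(c) with $\epsilon=4/[9(1+R)]$. ∎
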